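\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{An exact censorship criterion for the collapse of null strange quark fluid with arbitrary inflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain necessary and sufficient conditions for a locally or globally naked singularity in the spherical collapse of null strange quark fluid, $p=(\rho-4B)/n$, with arbitrary nondecreasing mass functions. The conditions are variational and include Vaidya collapse. They show that the naked data form a convex set in suitable variables, and they bound the shrinking of the naked window by quark matter for general radiation profiles. On the threshold the usual algebraic root test fails, and the outcome is governed by the oscillation of a linear differential equation. We also determine the Tipler strength along every outgoing radial null geodesic.
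\end{abstract}

\maketitle

\section{Introduction}

Continued gravitational collapse ends in a singularity, and the Cosmic Censorship Conjecture (CCC) \cite{rp} asserts that it cannot be seen. The strong form forbids any observer to see it. The weak form only hides it from observers outside the black hole. An exact model is most useful as a test of the CCC when one can say, for all its admissible data, which are censored and which are not.

At the densities reached late in collapse a natural source is strange quark matter (SQM), with equation of state $p=(\rho-4B)/3$, where $B$ is the bag constant \cite{ew}. Harko and Cheng \cite{hc} found the corresponding null fluid solution within the generalized Vaidya class \cite{vh}. Ghosh and Dadhich \cite{gd} extended it to $p=(\rho-4B)/n$. Their solution has two free functions, $M(v)$ for the radiation and $S(v)$ for SQM. For the choice $2M=\alpha v$, $2S=\beta v^{2/n}$ they found numerically, from the roots of an algebraic equation, that SQM narrows the Vaidya window $\alpha\le1/8$ \cite{ku} for a locally naked singularity. For $n=3$ the window closes at $\beta\approx0.2052$.

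Two later works come closest to a general answer. Mkenyeleye, Goswami and Maharaj \cite{mgm} gave a root test for local nakedness when the derivatives of the mass function have limits at the singularity. Wheeler \cite{jw} treated the pure Vaidya metric by comparison arguments. He proved that the singularity is globally naked if $\sup M/v<1/16$, and is not if $M/v\ge1/4$ somewhere. He also pointed out that the range of $M/v$ cannot decide the cases in between, so that a condition of a different kind is needed. We know of no necessary and sufficient condition for general mass functions, even in the Vaidya case.

In this paper we give such a condition, both local and global, for arbitrary $M$, $S$ and $B$. From it we derive explicit bounds with optimal constants, and estimate the effect of SQM on a general radiation profile. We then analyze the threshold, and find that a positive root of the algebraic equation does not always imply nakedness.

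Several of our tools are borrowed. Comparison curves for the null geodesic equation were used in \cite{gm,jw}. Writing the solution of a convex differential equation as an extremum over linear ones is the quasilinearization of Bellman and Kalaba \cite{bk}. Our comparison of integrated data and our treatment of the threshold are modeled on linear oscillation theory \cite{hh}.

In the next section we recall the solution, derive the criterion and apply it. Section III deals with the strength of the singularity, and Section IV contains a discussion.

\section{Strange quark null fluid collapse}

In terms of the advanced time $v$ the metric is
\begin{equation}
ds^2=-(1-\Phi)\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad \Phi=\frac{2m(v,r)}{r}.
\end{equation}
The density $\mu$ of null radiation and the density and pressure of SQM obey
\begin{equation}
4\pi\mu=\frac{m_v}{r^2},\qquad 4\pi\rho=\frac{m_r}{r^2},\qquad 8\pi p=-\frac{m_{rr}}{r},
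\end{equation}
where subscripts denote partial derivatives. With $p=(\rho-4B)/n$ the general solution is \cite{hc,gd}
\begin{equation}
\Phi=V+\lambda r^2,\qquad V=\frac{2M(v)}{r}+\frac{2S(v)}{r^a},\qquad a=\frac2n,\qquad \lambda=\frac{32\pi B}{3(n+1)}.
\end{equation}

We take $2\le n<\infty$ and $B\ge0$. The functions $M$ and $S$ vanish for $v\le0$ and are finite and nondecreasing, with $M+S>0$ for $v>0$. Then $\mu\ge0$ and $\rho\ge|p|$. Conversely, for $n>2$ the condition $\mu\ge0$ at all radii forces both functions to be nondecreasing. Nothing more is assumed in this section. In particular jumps, which describe thin null shells, are allowed. A prime denotes $d/dv$, curves are locally Lipschitz, and differential relations hold almost everywhere.

Every future directed causal curve, radial or not, satisfies
\begin{equation}
dv\ge0,\qquad 2\,dr\le(1-\Phi)\,dv. \label{causal}
\end{equation}
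The outgoing radial null geodesics, which we call rays, obey $2r'=1-\Phi$. For each $v_1>0$ we have $\Phi\to\infty$ as $r\to0$, uniformly in $v\ge v_1$. Hence the only point of the singularity from which a causal curve can emerge is $O$: $v=r=0$. We say that $O$ is \emph{visible up to} $T$ if $v$ takes all values in $(0,T)$ on some causal curve with past end point $O$. It is \emph{naked} if this holds for some $T>0$, and \emph{covered} otherwise.

Suppose that $M$ and $S$ have finite limits as $v\to\infty$, and that the limiting function $1-\Phi_\infty(r)$ is positive somewhere. Being concave, it is positive on an interval $(r_h,r_c)$. Here $r_h$ is the final black hole radius and $r_c$ is the cosmological horizon, with $r_c=\infty$ if $B=0$. We call $O$ \emph{globally naked} if a causal curve from it has $\liminf_{v\to\infty}r>r_h$. If $B=0$ and $M+S$ is unbounded, we require $r\to\infty$ instead.

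\subsection{Occurrence of naked singularities}

\subsubsection{The general criterion}

A \emph{barrier of level} $\sigma>0$ on $(0,T)$ is a positive function $b$ with
\begin{equation}
b(0^+)=0,\qquad 2b'+\Phi(v,b)\le\sigma. \label{barrier}
\end{equation}
It satisfies $b\le\sigma v/2$. A barrier of level 1 is a radial causal curve from $O$.

A \emph{weight} is a Lipschitz function $\psi\ge0$ on $[0,T]$, not identically zero. For each weight put
\begin{equation}
H_\psi(v)=\inf_{r>0}\left[\psi(v)\,\Phi(v,r)-2\psi'(v)\,r\right]. \label{H}
\end{equation}
Taking $r=1$ shows that $H_\psi$ is bounded above, so its integral exists, though it may be $-\infty$. We define
\begin{equation}
\C(T)=\sup_{\psi(T)=0}\frac{\int_0^TH_\psi\,dv}{\int_0^T\psi\,dv},\qquad
R(T)=\frac12\inf_{\psi(T)=1}\int_0^T(\psi-H_\psi)\,dv. \label{CR}
\end{equation}
Both are built from the data alone. A strictly decreasing weight shows that $\C(T)>0$.

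Multiply the inequality (\ref{barrier}) by $\psi$ and integrate by parts. The boundary term at $v=0$ vanishes, and Eq.~(\ref{H}) gives
\begin{equation}
2\psi(v_1)\,b(v_1)\le\int_0^{v_1}(\sigma\psi-H_\psi)\,dv. \label{weak}
\end{equation}
The same steps applied to (\ref{causal}) give this inequality, with $\sigma=1$ and $r$ in place of $b$, along any causal curve from $O$. Letting $v_1\to T$, we see that a barrier of level $\sigma$ forces $\C(T)\le\sigma$, and that visibility up to $T$ forces $\C(T)\le1$.

For the converse, let $r_\epsilon$ solve
\begin{equation}
2r'=\sigma-\Phi(v,r) \label{ray}
\end{equation}
with $r_\epsilon(0)=\epsilon>0$. The solution is unique, because $\Phi$ is locally Lipschitz in $r>0$, uniformly for $v\le T$. Since $r_\epsilon\le\epsilon+\sigma v/2$, it can cease to exist only by reaching $r=0$. Along it define
\begin{equation}
\psi_\epsilon(v)=\exp\left(\frac12\int_0^v\Phi_r(u,r_\epsilon(u))\,du\right). \label{psi}
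\end{equation}
This function is bounded, because $\Phi_r\le2\lambda r$. With this weight the bracket in (\ref{H}) is stationary at $r=r_\epsilon(v)$. As $\Phi$ is \emph{convex} in $r$, the stationary point is the minimum. Hence $H_{\psi_\epsilon}=\sigma\psi_\epsilon-2(\psi_\epsilon r_\epsilon)'$, that is,
\begin{equation}
\int_0^{v_1}(\sigma\psi_\epsilon-H_{\psi_\epsilon})\,dv=2\psi_\epsilon(v_1)\,r_\epsilon(v_1)-2\epsilon. \label{ident}
\end{equation}

Suppose that some $r_\epsilon$ reaches zero at $\tau\le T$. Choose $v_1<\tau$ so that the right side of (\ref{ident}) is below $-\epsilon$. Keep $\psi_\epsilon$ on $[0,v_1]$, bring it linearly to zero on a short interval ending before $\tau$, and leave it zero afterwards. Beyond $v_1$ we have $\psi'\le0$, and so $H_\psi\ge0$. If the interval is short enough, the resulting weight vanishes near $T$ and has
\begin{equation}
\int_0^T(\sigma\psi-H_\psi)\,dv<0. \label{neg}
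\end{equation}
Therefore $\C(T)>\sigma$.

It follows that if $\C(T)\le\sigma$, every $r_\epsilon$ exists on $[0,T]$. Given $0<v_1<v_2<T$, choose $\eta>0$ such that $\Phi\ge\sigma+2$ for $v\ge v_1$, $r\le\eta$. In that region $r_\epsilon'\le-1$, so survival until $T$ requires $r_\epsilon\ge\min(\eta,T-v_2)$ on $[v_1,v_2]$. As $\epsilon\to0$ the $r_\epsilon$ therefore decrease to a positive function $r_*\le\sigma v/2$. By dominated convergence $r_*$ solves (\ref{ray}) on $(0,T)$, and so it is a barrier of level $\sigma$.

Any barrier of that level starts below $r_\epsilon$ and, by Gronwall's inequality, cannot cross it. Thus $r_*$ is the largest barrier. For $\sigma=1$ it is the first ray from $O$, which generates the Cauchy horizon.

Now take $\sigma=1$. If a causal curve from $O$ reaches $(T,r)$ with $r>0$, then (\ref{weak}) gives $R(T)\ge r$. Conversely let $R(T)>0$. No $r_\epsilon$ can then reach zero by the time $T$. Otherwise we could add large multiples of the weight in (\ref{neg}) to a weight supported near $T$, and obtain $R(T)=-\infty$. Using the weight $\psi_\epsilon/\psi_\epsilon(T)$, Eq.~(\ref{ident}) gives $R(T)\le r_\epsilon(T)$. So $r_*$ reaches $v=T$, and $r_*(T)=R(T)$.

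Two observations settle the global question. For bounded data $\Phi\le\Phi_\infty$, so a ray which is once beyond $r_h$ has $\liminf r\ge r_c$. For $B=0$, recall that $V$ is nondecreasing in $v$ and decreasing in $r$. A solution of (\ref{ray}) on which $V>\sigma$ at one instant therefore decreases from then on, and reaches zero in finite time. Consequently, for $B=0$,
\begin{equation}
r_*\ \text{is nondecreasing near}\ v=0,\ \text{and everywhere if it exists for all}\ v. \label{mono}
\end{equation}
In the latter case $V\le\sigma$ along it, which forces $r_*\to\infty$ if $M+S$ is unbounded. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{The number $\C(T)$ is the least level of a barrier on $(0,T)$, and is infinite if there is none.}

\emph{(i) The singularity is visible up to $T$ if and only if $\C(T)\le1$.}

\emph{(ii) The Cauchy horizon reaches $v=T$ at a positive radius if and only if $R(T)>0$, and $R(T)$ is then that radius.}

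\emph{(iii) For bounded data the singularity is globally naked if and only if $R(T)>r_h$ for some $T$. For $B=0$ and unbounded data it is globally naked if and only if $\C(T)\le1$ for all $T$.}
\medskip

The barrier description shows that $\C(T)$ is nondecreasing in $T$, $M$, $S$ and $B$. Further, the functions $u^2/b$ and $u^{1+a}/b^a$ are jointly convex in $u\ge0$, $b>0$. Taking convex combinations of barriers, we find that
\begin{equation}
\C(T)\ \text{is a convex functional of}\ \left(M^{1/2},\,S^{1/(1+a)}\right). \label{convex}
\end{equation}
In these variables \emph{the naked data form a convex set}. For $B=0$ the functional is also homogeneous of degree one, as is seen by rescaling $b$.

The local problem is governed by $\C_0[M,S]=\lim_{T\to0}\C(T)$. The singularity is naked if $\C_0<1$ and covered if $\C_0>1$. On a barrier $\lambda b^2\le\lambda\sigma^2T^2/4$, so $\C_0$ does not depend on $B$. For data vanishing near $v=0$ we put $\C_0=0$.

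\subsubsection{Power law inflow}

Define the instantaneous rates $\alpha(v)=2M/v$ and $\beta(v)=2S/v^a$, and let
\begin{equation}
N(\alpha,\beta)=\inf_{x>0}\left[2x+\frac\alpha x+\frac{\beta}{x^a}\right]. \label{N}
\end{equation}
Writing a barrier as $b=vx(v)$, we have $2vx'\le\sigma-N$ and $0<x\le\sigma/2$. Hence
\begin{equation}
\int_{v_1}^{v_2}\left[N(\alpha(v),\beta(v))-\sigma\right]\frac{dv}{v}<\sigma\qquad(0<v_1<v_2<T). \label{duration}
\end{equation}

Let $\alpha$ and $\beta$ now be constant, as in \cite{gd}, and let $x_0$ be the minimizer in (\ref{N}). It satisfies
\begin{equation}
\frac{\alpha}{x_0}+\frac{a\beta}{x_0^a}=2x_0, \label{x0}
\end{equation}
so that $N\ge4x_0$. Letting $v_1\to0$ in (\ref{duration}) gives $\C_0\ge N$.

In the other direction, try $b=x_0v(1-s)$ with $s=\lambda x_0v^2/4$. From $(1-s)^{-a}\le1+as/(1-s)$ and (\ref{x0}) we get
\begin{equation}
2b'+\Phi(v,b)\le N+2x_0s\left[\frac1{1-s}+2(1-s)^2-3\right].
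\end{equation}
The bracket is convex in $s$, zero at $s=0$ and negative at $s=1/3$. So $b$ is a barrier of level $N$ as long as $s\le1/3$. Thus $\C_0=N$, and the singularity is naked exactly when $N\le1$. With $X=1/x$, this is the condition that
\begin{equation}
\alpha X^2+\beta X^{1+a}-X+2=0 \label{root}
\end{equation}
have a positive root, which is the test used in \cite{gd}. For $n>2$, solving $N=1$ together with (\ref{x0}) gives the critical curve
\begin{equation}
\alpha_C=\frac{2(n+2-X)}{(n-2)X^2},\qquad \beta=\frac{n(X-4)}{(n-2)X^{1+2/n}},\qquad 4\le X\le n+2. \label{curve}
\end{equation}
On the axes $N(\alpha,0)=\sqrt{8\alpha}$ and $N(0,\beta)=(\beta/\beta_T)^{1/(1+a)}$, where
\begin{equation}
\beta_T=\max_x\,x^a(1-2x)=\frac{n}{(n+2)^{1+2/n}}. \label{betaT}
\end{equation}

Suppose that $N\le1$ and that $M$ and $S$ stay constant after $v=T$. Since $x_0\le1/4$, the condition $\lambda T^2<16/3$ ensures $s<1/3$. Then $1-\Phi\ge2b'=2x_0(1-3s)>0$ at $v=T$, and so $b(T)>r_h$. Hence \emph{every naked singularity of the power law model is globally naked if $\lambda T^2<16/3$.} Some such restriction is needed. For large $\lambda T^2$ we have $\Phi(T,r)>1$ at all radii, and every ray falls back.

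\subsubsection{Arbitrary inflow and the effect of SQM}

In estimating $\C_0$ we may set $B=0$. Suppose that two sets of data satisfy $\int_0^vM_1\le\int_0^vM_2$ and $\int_0^vS_1\le\int_0^vS_2$ for all small $v$. For $\sigma>\C_0[M_2,S_2]$ the second set has, by (\ref{mono}), a nondecreasing barrier $b$ near $v=0$. The functions $1/b$ and $1/b^a$ are nonincreasing, so each is a positive superposition of indicator functions of intervals $(0,u)$. It follows that $\int_0^vV_1(u,b(u))\,du\le\int_0^vV_2(u,b(u))\,du\le\sigma v-2b(v)$. Hence
\begin{equation}
\tilde b(v)=\frac12\int_0^v\left[\sigma-V_1(u,b(u))\right]du\ \ge\ b(v). \label{btilde}
\end{equation}
Then $2\tilde b'=\sigma-V_1(v,b)\le\sigma-V_1(v,\tilde b)$, so $\tilde b$ is a barrier for the first set. Therefore
\begin{equation}
\C_0[M_1,S_1]\le\C_0[M_2,S_2]. \label{comp}
\end{equation}

This leads us to the averaged rates
\begin{equation}
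\hat\alpha(v)=\frac4{v^2}\int_0^vM\,du,\qquad \hat\beta(v)=\frac{2(1+a)}{v^{1+a}}\int_0^vS\,du,
\end{equation}
which equal $\alpha$ and $\beta$ for power law data. Let $\alpha_\pm$ and $\beta_\pm$ be their upper and lower limits as $v\to0$. Comparison with power law data gives $N(\alpha_-,\beta_-)\le\C_0\le N(\alpha_+,\beta_+)$.

There is a second lower bound. Integrating (\ref{barrier}) for a nondecreasing barrier gives $\sigma v\ge2b(v)+\int_0^vV(u,b(v))\,du$. Hence
\begin{equation}
\sigma\ge G(v)\equiv\frac1v\inf_{r>0}\left[2r+\int_0^vV(u,r)\,du\right]=N\!\left(\frac{\hat\alpha(v)}2,\frac{\hat\beta(v)}{1+a}\right). \label{G}
\end{equation}

To see that this bound is optimal, we repeat on all scales a step like the one considered in \cite{jw}. For $q>1$ and all integers $j$, let $2M=c_1q^j$ and $2S=c_2q^{ja}$ on $q^j\le v<q^{j+1}$. Put $W(r)=c_1/r+c_2/r^a$, and define $x_1$ by $W(x_1)=2x_1$.

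For $\sigma>2x_1$, the solution of $2r'=\sigma-W(r)$ with $r(1)=x_1$ increases, and $r/v\to\sigma/2>x_1$. So $r(q)>qx_1$ for large $q$. The function $b=\min(r,qx_1)$ on $[1,q]$, extended by $b(qv)=qb(v)$, is then a barrier of level $\sigma$.

On the other hand $G(qv)=G(v)$, and at $v=1+2/|W_r(x_1)|<q$ we have
\begin{equation}
G(v)\ge\frac1v\min_r\left[2r+(v-1)W(r)\right]=2x_1.
\end{equation}
Thus $\C_0$ and $\limsup G$ both tend to $2x_1$ as $q\to\infty$.

\medskip\noindent\textbf{Result 2.} \emph{For all data,}
\begin{equation}
\max\Big\{N(\alpha_-,\beta_-),\ \limsup_{v\to0}G(v)\Big\}\le\C_0\le N(\alpha_+,\beta_+). \label{bounds}
\end{equation}
\emph{None of the three bounds can be improved by a constant factor.}
\medskip

We can now measure the effect of SQM on a general radiation profile. Fix $M$ with $0<\alpha_+<\infty$, so that $\gamma=\C_0[M,0]$ is finite and positive. Let $A_c(S)$ be the supremum of the amplitudes $A$ for which $(AM,S)$ is naked, or zero if there are none. By homogeneity $A_c(0)=\gamma^{-2}$.

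Convexity and homogeneity imply subadditivity, and so $\C_0[AM,S]\le\gamma\sqrt A+N(0,\beta_+)$. The data are naked whenever the right side is less than 1.

Conversely, let $(AM,S)$ be naked. By (\ref{comp}), for $0\le\beta<\beta_-$ (or $\beta=0$) and $\sigma>1$, the data $(AM,\beta v^a/2)$ have a barrier of level $\sigma$. As $b\le\sigma v/2$, the SQM term in (\ref{barrier}) is at least $\beta(2/\sigma)^a$. Hence $\gamma\sqrt A\le\sigma-\beta(2/\sigma)^a$, and in the limit $\gamma\sqrt A\le1-2^a\beta_-$. Writing $[y]_+=\max(y,0)$, and using (\ref{bounds}) for the last statement, we obtain:

\medskip\noindent\textbf{Result 3.} \emph{For every such radiation profile,}
\begin{equation}
\left[1-\left(\beta_+/\beta_T\right)^{n/(n+2)}\right]_+^2\le\frac{A_c(S)}{A_c(0)}\le\left[1-2^{2/n}\beta_-\right]_+^2. \label{window}
\end{equation}
\emph{The naked window shrinks strictly if $\beta_->0$, and remains open if $\beta_+<\beta_T$. It is closed, whatever $M$ may be, if $\beta_->\beta_T$ or $\beta_+>(1+2/n)\beta_T$.}

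\subsubsection{The threshold}

When $\C_0=1$, Result 1(i) still applies, but a more explicit test is desirable. Put $t=\ln(v_0/v)$ for some fixed $v_0$, and let a dot denote $d/dt$. Assume that as $t\to\infty$
\begin{equation}
\alpha=\alpha_0+O(t^{-2}),\qquad\beta=\beta_0+O(t^{-2}),\qquad N(\alpha_0,\beta_0)=1. \label{near}
\end{equation}
Let $F_0(x)=2x+\alpha_0/x+\beta_0/x^a$, with minimizer $x_0$. Define
\begin{equation}
h=\frac{d^2F_0}{dx^2}(x_0)=\frac{4(1+a)x_0-a}{x_0^2}>0,\qquad
Q(t)=\frac h8\left[\frac{\alpha-\alpha_0}{x_0}+\frac{\beta-\beta_0}{x_0^a}\right]. \label{Q}
\end{equation}
For $b=vx$, the barrier inequality at level 1 reads
\begin{equation}
2\dot x\ge F-1,\qquad F=2x+\frac\alpha x+\frac\beta{x^a}+\lambda v^2x^2, \label{xt}
\end{equation}
with equality on rays. Put $w=h(x-x_0)/4$. If $w=O(1/t)$, Taylor's formula gives
\begin{equation}
\frac h8\,(F-1)=w^2+Q+O(t^{-3}). \label{taylor}
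\end{equation}

We need one elementary fact. If $w$ exists for all large $t$ and $\dot w\ge c_3w^2-c_4t^{-2}$ with $c_3>0$, then $w=O(1/t)$. Indeed, $z=tw$ obeys $t\dot z\ge z+c_3z^2-c_4\ge c_3z^2/2$ whenever $|z|\ge K$, for a suitable $K$. If $z$ reached $K$, it would blow up at finite $t$. It can neither stay below $-K$ nor return there. So eventually $|z|\le K$.

Suppose that the singularity is naked, and take a ray from $O$. On it $0<x\le1/2$, and on this range $F_0-1$ is at least a positive multiple of $w^2$. From (\ref{near}) and $\alpha,\beta\ge0$ we have $F\ge(1-c_5t^{-2})F_0$ for some $c_5$. The fact above therefore applies, and (\ref{taylor}) yields $\dot w-w^2\ge Q-t^{-5/2}$ for large $t$. The positive function $y=\exp(-\int w\,dt)$ solves $\ddot y+(\dot w-w^2)y=0$. By Sturm's comparison theorem, $\ddot y+(Q-t^{-5/2})y=0$ is then nonoscillatory, that is, it has a solution which is positive for large $t$.

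Conversely, let $\ddot y+(Q+t^{-5/2})y=0$ have such a solution. Then $w=-\dot y/y$ satisfies $\dot w=w^2+Q+t^{-5/2}$, so that $w=O(1/t)$. By (\ref{taylor}), $x=x_0+4w/h$ satisfies (\ref{xt}) for large $t$, and the singularity is naked.

These two implications can be made explicit. Let $L_0=t$, $L_1=t\ln t$, $L_2=t\ln t\,\ln\ln t$, and so on, and put
\begin{equation}
Q_{\ell,c}=\frac14\sum_{j=0}^{\ell-1}\frac1{L_j^2}+\frac c{L_\ell^2}.
\end{equation}
The equation $\ddot y+Q_{\ell,c}\,y=0$ is nonoscillatory if and only if $c\le1/4$ \cite{hh}. (For $\ell=0$ it is Euler's equation, and the substitution $y=\sqrt t\,u(\ln t)$ lowers $\ell$ by one.) For large $t$ we have $Q_{\ell,1/4}+t^{-5/2}\le Q_{\ell+1,1/4}$, and also $Q_{\ell,c}-t^{-5/2}\ge Q_{\ell,\tilde c}$ whenever $\tilde c<c$. One more use of Sturm's theorem gives:

\medskip\noindent\textbf{Result 4.} \emph{Assume (\ref{near}), and let $\ell\ge0$ and $B\ge0$ be arbitrary. The singularity is naked if $Q\le Q_{\ell,1/4}$ for large $t$. It is covered if $Q\ge Q_{\ell,c}$ for large $t$ with some $c>1/4$.}
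\medskip

All these data lead to the same limiting equation (\ref{root}), which has the positive double root $X=1/x_0$. A positive root is therefore not sufficient for nakedness.

\subsubsection{Case $n=3$}

The curve (\ref{curve}) becomes $\alpha_C=2(5-X)/X^2$, $\beta=3(X-4)/X^{5/3}$, and the threshold found numerically in \cite{gd} is $\beta_T=3/5^{5/3}$. Since $\lambda=8\pi B/3$, naked power law data violate the weak CCC as well whenever $BT^2<2/\pi$.

For $M=0$ and $2S=\beta_Tv^{2/3}(1+c/t^2)$ near $v=0$, we find $x_0=1/5$, $h=50/3$ and $Q=5c/(4t^2)$. The singularity is naked exactly when $c\le1/5$.

Pulsed inflow can exceed $\beta_T$ by a wide margin. The step data above with $c_1=0$ have $\limsup\beta(v)=c_2$, and are naked for large $q$ whenever $c_2<2^{-2/3}\approx3\beta_T$. No value above $2^{-2/3}$ is possible, since (\ref{mono}) and $r_*\le\sigma v/2$ give $\beta(v)\le\sigma(\sigma/2)^a$ near $v=0$ for every $\sigma>1$. Table I collects these numbers with their counterparts for pure radiation.

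\begin{table}[h]
\caption{Exact thresholds for a single component. Limits are taken as $v\to0$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Radiation ($\alpha$) & SQM, $n=3$ ($\beta$)\\
\colrule
Naked if the upper limit of the averaged rate is below & $1/8$ & $3/5^{5/3}$\\
Covered if the lower limit of the averaged rate is above & $1/8$ & $3/5^{5/3}$\\
Covered if the upper limit of the averaged rate is above & $1/4$ & $5^{-2/3}$\\
Covered if the upper limit of the instantaneous rate is above & $1/2$ & $2^{-2/3}$\\
The critical rate times $1+c/t^2$ is naked exactly for & $c\le1/4$ & $c\le1/5$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{Other cases}

\paragraph{Vaidya collapse.} Let $S=B=0$. The case $n=2$, $B=0$ is the same with $M+S$ in place of $M$. Only nonincreasing weights contribute, and for them $H_\psi=4\sqrt{M\psi|\psi'|}$. The singularity is thus visible up to $T$ if and only if
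\begin{equation}
4\int_0^T\sqrt{M\,\psi\,|\psi'|}\;dv\le\int_0^T\psi\,dv
\end{equation}
for all nonincreasing weights with $\psi(T)=0$. If $M=M_0$ for $v\ge T$, a ray escapes exactly when $r(T)>2M_0$. The singularity is then globally naked if and only if
\begin{equation}
\inf_{\psi'\le0,\ \psi(T)=1}\ \int_0^T\left(\psi-4\sqrt{M\,\psi\,|\psi'|}\right)dv>4M_0.
\end{equation}
This characterizes the outcome throughout the gap between $1/16$ and $1/4$ left in \cite{jw}.

Simpler tests also follow. Applying (\ref{btilde}) with $b=v/4$ on $(0,\infty)$ shows that $\int_0^vM\le v^2/32$ for all $v$ is sufficient for global nakedness. By (\ref{mono}) and (\ref{G}), $\int_0^vM\le v^2/16$ for all $v$ is necessary. Finally, (\ref{duration}) gives the necessary condition $\int_{v_1}^{v_2}(4\sqrt{M/v}-1)\,dv/v<1$. It limits the time for which $M/v$ can exceed $1/16$, and is a condition of the kind that Wheeler suggested.

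\paragraph{The critical Vaidya rate.} For $S=0$ and
\begin{equation}
M=\frac v{16}\left(1+\frac c{\ln^2(v_0/v)}\right)
\end{equation}
near $v=0$, we have $Q=c/t^2$. This mass function is increasing and continuously differentiable up to $v=0$, with $M'(0^+)=1/16$. Yet the singularity is covered for $c>1/4$. The commonly quoted rule that $M'(0^+)\le1/16$ implies nakedness therefore fails at equality, as does the equality case of Proposition 1 of \cite{mgm}. The propositions proved in \cite{jw} are not affected.

\paragraph{Other $n$.} Eq.~(\ref{betaT}) shows that $\beta_T$ increases with $n$, which proves the trend observed in \cite{gd}. For $M=0$ and $2S=\beta_Tv^{2/n}(1+c/t^2)$ one has $Q=(n+2)c/(4t^2)$, so the singularity is naked exactly when $c\le1/(n+2)$. As $n\to\infty$ the upper bound in (\ref{window}) tends to $(1-\beta_-)^2$, the exact factor given in \cite{gd} for that limit.

\section{Curvature strength of singularities}

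A null geodesic ends in a strong singularity in the sense of Tipler \cite{ft} if the area spanned by Jacobi fields vanishing at a regular point tends to zero at the singularity. Let $k$ be an affine parameter. Nolan \cite{bn} showed that on a radial null geodesic in spherical symmetry, the Jacobi fields vanishing at $k_1$ have length proportional to $r\int_k^{k_1}r^{-2}dk$. If $r\to0$ and $P=dr/dk$ has a limit $P_0\in(0,\infty]$, this expression tends to $1/P_0$ by l'H\^opital's rule. The singularity is then strong if $P_0=\infty$ and weak otherwise.

Let $M$ and $S$ be continuously differentiable for $v>0$, and consider any ray from $O$. Put $\psi=dv/dk$ and $\kappa=-V_r/2=M/r^2+aS/r^{1+a}$. The geodesic equations are
\begin{equation}
\frac{\psi'}{\psi}=\lambda r-\kappa,\qquad 2P=(1-\Phi)\psi,\qquad P'=-\frac{m_v}{r}\,\psi\le0. \label{geo}
\end{equation}
Incidentally, the first of these identifies the weight (\ref{psi}), at $\sigma=1$, with $dv/dk$ along the ray $r_\epsilon$.

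The first equation also shows that $1/\psi$ has a finite limit $E\ge0$ as $v\to0$, and that $E>0$ exactly when $\int_0\kappa\,dv<\infty$. The affine distance to $O$ is thus finite, and we set $k=0$ there. By the third equation $P$ is nonincreasing. It is positive somewhere, because $r$ grows from zero. So $P_0\in(0,\infty]$ exists.

Suppose that $P_0<\infty$. Then $r\le P_0k$, and $V$ tends to $V_0=1-2P_0E$. From $d(1/\psi)/dk=\kappa-\lambda r$ we get $\int_0\kappa\,dk<\infty$. Since $\kappa\ge aV/(2r)\ge aV/(2P_0k)$, this requires $V_0=0$. Hence $E>0$ and $\int_0\kappa\,dv<\infty$. As $r\le v/2$, it follows that
\begin{equation}
I\equiv\int_0^{v_0}\left(\frac M{v^2}+\frac S{v^{1+a}}\right)dv<\infty.
\end{equation}
Moreover, by the convexity of $V$, the distance $\delta=r_*-r\ge0$ to the first ray obeys $\delta'\le\kappa\delta$. Since $\delta(0^+)=0$ and $\kappa$ is integrable, Gronwall's inequality gives $\delta=0$. So the ray is the first one.

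Conversely, let $I<\infty$. Monotonicity gives $M(v)/v\le2\int_v^{2v}Mu^{-2}du\to0$, and likewise $S/v^a\to0$. Then $b=v/4$ is a barrier of level 1 near $v=0$, so the singularity is naked and $r_*\ge v/4$ there. On $r_*$ we therefore have $\int_0\kappa\,dv<\infty$. Hence $E>0$, and $P\le\psi/2$ is bounded.

\medskip\noindent\textbf{Result 5.} \emph{If $I=\infty$, the singularity is Tipler strong along every ray that emerges from it. If $I<\infty$, it is naked, weak along the Cauchy horizon, and strong along every other emerging ray.}
\medskip

The power law data of \cite{gd} have $I=\infty$. So do some data whose rates tend to zero, such as $M=v/\ln(v_0/v)$ near $v=0$. The closest earlier statement is Wheeler's \cite{jw}, that in Vaidya collapse the Kretschmann scalar diverges along all the emerging rays but at most one. That property does not by itself determine the Tipler strength.

\section{Discussion}

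We have characterized the visibility of the central singularity for the whole null SQM family, without assuming a form for the mass functions or a limiting tangent for the rays. The key property is the convexity of $2m/r$ in $r$, which the radiation, quark and bag terms all share. Because of it, visibility up to a given time can always be shown by a single barrier, and its failure by a single weight.

The conclusion of Ghosh and Dadhich that SQM favors black holes holds for general radiation profiles, in the quantitative form (\ref{window}). Their threshold $\beta_T$ refers, however, to a sustained inflow. Pulses with about three times that peak rate can leave the singularity naked. The bag constant does not affect the local number $\C_0$, but it can decide whether the singularity is seen from outside. On the critical curve the outcome depends on logarithmic corrections to the rates, which no test based on their limits can detect.

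The general criterion is variational, and we have evaluated it in closed form only for special data. The explicit threshold test assumes (\ref{near}), and the statement on strength concerns radial null geodesics. All the results are for spherical symmetry and for this matter model. Whether these naked singularities survive more general perturbations, which is the decisive question for the CCC, is not addressed here.

\end{document}
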